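\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Simple and linear sharply $3$-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hookrightarrow_h}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

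\begin{document}
\maketitle

\begin{abstract}
We embed every countable group into a finitely generated simple non-split
sharply $3$-transitive group with property (T). We also show that
$SL_3(\Z[1/p])$, for $p$ prime, has a non-split sharply $3$-transitive
subgroup if and only if $p\equiv1\bmod 3$. This answers two questions of
Amelio and Andr\'e.
\end{abstract}

\section{Introduction}

A sharply $3$-transitive group is called \emph{split} if its point
stabilizers have a nontrivial abelian normal subgroup, as happens for
$PGL_2$ on the projective line. By Zassenhaus \cite{Z}, all finite examples
are split. Rips, Segev and Tent \cite{RST} embedded every group into a
non-split sharply $2$-transitive group, and Tent \cite{T} then found the
first non-split sharply $3$-transitive groups. Her theorem extends certain
actions of a group containing $S_3$ in which the involutions form one
conjugacy class, the elements of order $3$ form one conjugacy class, and the
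triples with stabilizer $S_3$ form one orbit.

Since then, de la Nuez Gonz\'alez and Sullivan \cite{NS} have obtained
finitely generated virtually free examples. Amelio and Andr\'e \cite{AA}
embedded one of Tent's groups into $SL_4(\Z)$ and showed that $GL_3(\Z)$ has
no infinite sharply $3$-transitive subgroup. They ask whether a non-split
sharply $3$-transitive group can have abelian centralizers of elements of
order $3$, and whether it can be a subgroup of $GL_3(\mathbb C)$. For
sharply $2$-transitive groups more is known: simple examples are due to
Andr\'e and Tent \cite{AT}, and finitely generated simple examples with
property (T) to Andr\'e and Guirardel \cite{AG}.

We reduce the hypotheses of Tent's theorem to three conditions on fixed
points, which every free action satisfies. In place of her amalgam we obtain
a simple group, which in the countable case can be a quotient of a
prescribed acylindrically hyperbolic group. To our knowledge these are the
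first simple non-split sharply $3$-transitive groups, and the first infinite
finitely generated simple sharply $3$-transitive groups of any kind. A
second construction answers both questions of \cite{AA} positively. In all
our examples the point stabilizers have characteristic $2$; we do not settle
whether non-split examples exist in other characteristics.

The use of HNN extensions follows \cite{RST,AT}. The plan of alternating
them with small cancellation quotients comes from Osin \cite{O1} and from
\cite{AG}. The additional difficulty in degree $3$ is that point stabilizers
are not almost malnormal, so they cannot serve as peripheral subgroups. We
deal with this by carrying along a hyperbolic graph whose vertices are the
points being permuted. The second construction uses the partial actions of
\cite{TZ,T}, but on a set that is never enlarged.

\section{The main theorems}

Groups act on the left, and a \emph{triple} is a set of three points. We
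allow actions on the empty set and actions that are not faithful.

\begin{definition}\label{d:tame}
An action $(G,X)$ is \emph{tame} if
\begin{enumerate}
\item only the identity fixes three points;
\item no involution fixes two points;
\item no element of order $3$ fixes a point.
\end{enumerate}
An extension $(G,X)$ of an action $(G_0,X_0)$ is \emph{strict} if $G_0$ acts
freely on $X\setminus X_0$.
\end{definition}

\begin{theorem}\label{t:main}
Every tame action $(G_0,X_0)$ extends strictly to a tame, sharply
$3$-transitive action $(G,X)$ with $|G|=\max\{|G_0|,|X_0|,\aleph_0\}$ such
that
\begin{enumerate}
\item $G$ is simple and non-split;
\item elements $g,h\in G$ of the same order are conjugate whenever
$|\Fix(g)|=|\Fix(h)|$ and $|\Fix(g^2)|=|\Fix(h^2)|$;
\item every element of finite order leaves a triple invariant or is
conjugate into $G_0$.
\end{enumerate}
Suppose further that $G_0$ and $X_0$ are countable, and let $Q$ be a
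countable acylindrically hyperbolic group without nontrivial finite normal
subgroups. Then $G$ can be chosen to be a quotient of $Q$, provided that
in~3.\ we also allow elements whose order occurs in $Q$.
\end{theorem}

\begin{remark}
Tameness passes to subactions, so the hypothesis is necessary for the
conclusion. All actions admitted in \cite[Theorem 2.1]{T} are tame. The
groups admitted there have no element of order $6$, since an element of
order $3$ would then fix the unique fixed point of an involution.
\end{remark}

\begin{corollary}
Every group embeds into a simple non-split sharply $3$-transitive group.
Every countable group embeds into one that is finitely generated and has
property (T). There are $2^{\aleph_0}$ isomorphism types of the latter kind,
and one of them has at most seven conjugacy classes.
\end{corollary}

\begin{proof}
The regular action of any group $G_0$ is tame. For $Q$ take a torsion-free
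cocompact lattice in $Sp(2,1)$, which is hyperbolic and has property (T).
There are $2^{\aleph_0}$ finitely generated groups, and a countable group
contains only countably many of them; this gives the number of isomorphism
types. If $G_0=1$, the elements of finite order form three classes. For $g$
of infinite order, the pair $(|\Fix(g)|,|\Fix(g^2)|)$ is one of $(0,0)$,
$(0,2)$, $(1,1)$, $(2,2)$.
\end{proof}

\begin{theorem}\label{t:linear}
For a subring $\Lambda$ of $\Q$ the following are equivalent:
\begin{enumerate}
\item some prime $p\equiv1\bmod3$ is invertible in $\Lambda$;
\item $SL_3(\Lambda)$ contains a non-split sharply $3$-transitive group in
which every element of order $3$ has centralizer $\Z/3\times\Z$;
\item $GL_3(\Lambda)$ contains an infinite sharply $3$-transitive group.
\end{enumerate}
\end{theorem}

In both proofs, splitting is excluded by the following standard observation.

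\begin{lemma}\label{l:split}
Let $G$ be sharply $3$-transitive on $X$ and let $t$ be an involution with
exactly one fixed point $x$. If $G$ is split, then $C_G(t)$ is abelian.
\end{lemma}

\begin{proof}
An involution with a fixed point induces a transposition on some triple, so
it is conjugate to $t$. Hence $G_{x,y}$ contains no involution for $y\ne x$.
A nontrivial abelian normal subgroup $N$ of $G_x$ is regular on
$X\setminus\{x\}$, so $G_x/N\cong G_{x,y}$ and $t\in N$. An element of
$C_G(t)$ fixing $y\neq x$ fixes $x,y,ty$. Thus $C_G(t)$ acts freely on
$X\setminus\{x\}$. As it contains $N$, it equals $N$.
\end{proof}

\section{The construction}\label{s:construction}

Here we establish the first part of Theorem~\ref{t:main}, using two ways of
enlarging an action.

The \emph{free product} of actions $(G_j,X_j)$ is the action of
$G=\ast_jG_j$ on $\bigsqcup_jG\times_{G_j}X_j$. An element fixing a point of
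the copy $gX_j$ lies in $gG_jg\inv$, and for different copies these
subgroups intersect trivially. So all fixed points of a nontrivial element
lie in one copy. It follows that a free product of tame actions is tame and
extends each factor strictly.

For the second operation, let $K_1,K_2\le G$ leave invariant the subsets
$Z_1,Z_2$ of $X$, and let $\phi\colon(K_1,Z_1)\to(K_2,Z_2)$ be an
isomorphism of actions. Put
\[
G'=\gen{G,r\mid rkr\inv=\phi(k),\ k\in K_1},\qquad
X'=(G'\times_GX)/\!\sim,
\]
where $\sim$ is generated by $(g,z)\sim(gr\inv,\phi(z))$ for $g\in G'$ and
$z\in Z_1$. We say that $(G',X')$ is obtained by \emph{gluing along $\phi$}.
In $X'$ we have $rz=\phi(z)$ for $z\in Z_1$.

Let $T$ be the Bass--Serre tree of $G'$. Each vertex $v=gG$ carries a copy
$X_v=gX$ of $X$, and each edge identifies a subset of one adjacent copy with
a subset of the other. Because $T$ is a tree, we have:
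\begin{itemize}
\item each $X_v$ embeds into $X'$;
\item for $y\in X'$, the vertices $v$ with $y\in X_v$ form a subtree $T_y$;
\item for an edge $e=vw$, the \emph{wall} $Z_e=X_v\cap X_w$ is a translate
of $Z_1$ when seen from one end and of $Z_2$ when seen from the other, and
the stabilizer of $e$ is the corresponding conjugate of $K_1$ or $K_2$.
\end{itemize}

\begin{lemma}[Gluing]\label{l:glue}
Let $(G,X)$ be tame and let $K_i$ act freely on $X\setminus Z_i$ for
$i=1,2$. Assume that either
\begin{enumerate}
\item $|Z_1|\le2$, or
\item $Z_1,Z_2$ are triples in different $G$-orbits and $K_1$ is the full
setwise stabilizer of $Z_1$.
\end{enumerate}
Then $(G',X')$ is a tame strict extension of $(G,X)$, and its elements of
finite order are conjugate into $G$.
\end{lemma}

\begin{proof}
We claim that if $g\neq1$ fixes a vertex $v$ and a point $y$, then
$y\in X_v$. Otherwise $g$ fixes the vertex $w\ne v$ of $T_y$ nearest to $v$,
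and also the edge $e$ leading from $w$ towards $v$. But
$y\in X_w\setminus Z_e$, where the stabilizer of $e$ acts freely. This
proves the claim, and hence strictness. Elements of finite order fix a
vertex, so conditions 2.\ and 3.\ of Definition~\ref{d:tame} follow too.

Suppose that $g\neq1$ fixes a triple $B$ pointwise. By the claim $g$ fixes
no vertex. Its axis then lies in $T_y$ for each $y\in B$, so every wall
along the axis contains $B$. We are therefore in the second case, and all
these walls equal $B$. Take an edge $e$ of the axis and the end $v$ from
which $Z_e$ is seen as a translate of $Z_1$. The edges at $v$ correspond to
the cosets $hK_1$ and $hK_2$ for $h\in G$, with walls $hZ_1$ and $hZ_2$. By
assumption no other edge at $v$ has wall $Z_e$. This is a contradiction, as
the axis contains two edges at $v$.
\end{proof}

\begin{lemma}[Moving a triple]\label{l:triple}
Let $(G,X)$ be tame, let $A$ be a triple with setwise stabilizer $S_3$, and
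let $B$ be a triple outside the orbit of $A$. Then a gluing as in
Lemma~\ref{l:glue} gives $rB=A$.
\end{lemma}

\begin{proof}
The setwise stabilizer $K_1$ of $B$ acts faithfully on $B$. So a bijection
$B\to A$ carries $K_1$ onto a subgroup $K_2$ of the stabilizer of $A$. A
nontrivial element leaving a triple invariant has order $3$, or is an
involution fixing a point of the triple. In neither case does it fix a point
outside the triple.
\end{proof}

For $g\neq1$ in a tame action, let $Z(g)$ be the set of points fixed by some
nontrivial element of $\gen g$. The fixed set of such an element is
$g$-invariant and has at most two points, so $g^2$ fixes it pointwise.
Therefore $Z(g)=\Fix(g^2)$ if $g^2\ne1$, and $Z(g)=\Fix(g)$ otherwise. We
say that $g,h$ have the same \emph{type} if there is an isomorphism
$(\gen g,Z(g))\to(\gen h,Z(h))$ taking $g$ to $h$. This is the condition
in~2.\ of Theorem~\ref{t:main}. Strict extensions do not change types. Since
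$|Z(g)|\le2$ and $\gen g$ acts freely off $Z(g)$, the first case of
Lemma~\ref{l:glue} yields:

\begin{lemma}[Conjugating two elements]\label{l:conj}
If $g,h\ne1$ have the same type in a tame action, then a gluing as in
Lemma~\ref{l:glue} gives $rgr\inv=h$.\qed
\end{lemma}

\begin{proof}[Proof of the first part of Theorem~\ref{t:main}]
Begin with the free product of $(G_0,X_0)$ and three further tame actions:
$S_3$ on a triple $A$, the group $\Z/2\times F_2$ on one point, and $\Z$
acting transitively on two points.

Now perform $\omega$ rounds. In each round, first take the free product with
an infinite cyclic group $\gen s$ acting on the empty set. Then run through
all triples and all pairs of elements of the same type present at that
moment, applying Lemmas~\ref{l:triple} and~\ref{l:conj} where needed and
taking unions at limit steps.

The union $(G,X)$ is a tame strict extension of every stage and has the
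stated cardinality. Every triple lies in the orbit of $A$, so the action is
sharply $3$-transitive. Statement 2.\ holds by construction. An element of
finite order is conjugate into one of the initial factors, which gives~3.
The factor $\Z/2\times F_2$ and Lemma~\ref{l:split} show that $G$ is
non-split.

The elements $h$ of infinite order with $Z(h)=\emptyset$ form one conjugacy
class $\mathcal C$. Let $g\ne1$ and let $s$ be a letter added after $g$ has
appeared. The elements $s$, $gs$ and $g\cdot sgs\inv$ have infinite order,
and none of their nontrivial powers is conjugate into the old factor of that
free product. So they lie in $\mathcal C$. Thus every nontrivial normal
subgroup contains $\mathcal C$, and $\mathcal C$ generates $G$. Hence $G$ is
simple.
\end{proof}

Note that all four types of elements of infinite order occur in this group.

\section{The quotients}\label{s:quotients}

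We use the terminology of \cite{DGO,Hull}. A subgroup $H\le G$ is
\emph{suitable} for a generating set $\A$ if the Cayley graph $\Gamma(G,\A)$
is hyperbolic, $G$ acts on it acylindrically, $H$ acts non-elementarily, and
$H$ normalizes no nontrivial finite subgroup of $G$. Adding a bounded set to
$\A$ preserves this property.

A loxodromic element $h$ is \emph{WPD} if for every $\eps$ and every point
$x$ there is an $n$ such that only finitely many elements move both $x$ and
$h^nx$ by at most $\eps$. It then lies in a maximal virtually cyclic
subgroup $E(h)$, consisting of the $g$ for which $g\gen hx$ is at finite
Hausdorff distance from $\gen hx$. We write $\he$ for ``is hyperbolically
embedded in''.

\begin{fact}\label{f:suitable}\
\begin{enumerate}
\item If $H$ is suitable for $\A$, then $H$ contains non-commensurable
loxodromic elements $h_1,h_2$ with $E(h_i)=\gen{h_i}$.
\item If $\Gamma(G,\A)$ is hyperbolic and $g_1,\dots,g_n$ are pairwise
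non-commensurable loxodromic WPD elements, then
$\{E(g_1),\dots,E(g_n)\}\he(G,\A)$.
\item If $h$ has infinite order, $\gen h\he(G,\A)$ and
$\gen h\subsetneq H$, then $H$ is suitable for a generating set containing
$\A$.
\end{enumerate}
\end{fact}

For 1.\ and 3.\ see \cite[Section 5]{Hull}; part 3.\ also follows from
\cite[Theorem 5.4]{O2} and \cite[Proposition 4.33, Theorem 6.11]{DGO}.
Part 2.\ is \cite[Corollary 3.12]{AMS}.

\begin{lemma}\label{l:cyclic}
If $H$ is suitable for $\A$ and $g\in G$, then $H$ is suitable for a
generating set containing $\A\cup\gen g$.
\end{lemma}

\begin{proof}
We may assume that $\gen g$ is unbounded, so that $g$ is loxodromic and WPD.
One of the two elements in Fact~\ref{f:suitable}.1, say $h$, is not
commensurable with $g$. Then $\{E(g),\gen h\}\he(G,\A)$, whence
$\gen h\he(G,\A\cup E(g))$. Apply Fact~\ref{f:suitable}.3.
\end{proof}

Gluing enlarges the point stabilizers. The next lemma keeps them bounded.

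\begin{lemma}[Gluing hyperbolic graphs]\label{l:graph}
Let $G$ be transitive on $X$, let $x\in X$, and let $H$ be suitable for
$\A\supseteq G_x$. Let $(G',X')$ be any gluing for which $Z_1\ne\emptyset$
and $\{g\in G: gx\in Z_1\cup Z_2\}$ is bounded. Then $H$ is suitable in $G'$
for a generating set containing $\A\cup G'_x$.
\end{lemma}

\begin{proof}
Define a graph $\Gamma$ on $X$ by joining $gx$ to $g\alpha x$ for
$g\in G$, $\alpha\in\A$, and by making all translates of $Z_1$ and $Z_2$
into cliques. By the assumptions, the orbit map $\Gamma(G,\A)\to\Gamma$ is
an equivariant quasi-isometry. Each $X_v$ carries a copy $\Gamma_v$ of
$\Gamma$. Their union $\Gamma'$ is a connected graph on $X'$, and $G'$ acts
on it vertex-transitively.

Define $\pi_v\colon X'\to X_v$ to be the identity on $X_v$, and to send
$y\notin X_v$ to some point of $Z_e$, where $e$ is the first edge from $v$
towards $T_y$. For $w\ne v$ the set $\pi_v(X_w)$ lies in a single wall,
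which is a clique. Hence $\pi_v\colon\Gamma'\to\Gamma_v$ is a $1$-Lipschitz
retraction, and $\Gamma_v$ is isometrically embedded.

To see that $\Gamma'$ is hyperbolic we use the characterization by a linear
isoperimetric inequality \cite[III.H.2]{BH}. There is an $M$ such that every
simple cycle of length $n\ge3$ in $\Gamma$ can be filled with at most
$M(n-2)$ cells of perimeter at most $M$. We show the same for $\Gamma'$ by
induction on $n$. If the cycle lies in no $X_v$, then by Helly's property
for subtrees it has vertices $y,y'$ with $T_y\cap T_{y'}=\emptyset$. Let $e$
be an edge separating these subtrees. Both arcs from $y$ to $y'$ have an
interior vertex in $Z_e$, so the cycle has a chord. This cuts it into two
shorter simple cycles whose lengths satisfy $(n_1-2)+(n_2-2)=n-2$, and the
induction goes through.

Choose a loxodromic $h\in H$ with $E_G(h)=\gen h$. It is still loxodromic on
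$\Gamma'$. Let $\pi$ be the retraction onto $X$. For $g\in G'\setminus G$
the set $\pi(gX)$ has diameter at most $1$. So if $g$ moves two points of
$X$ by at most $\eps$, their distance is at most $2\eps+1$. Therefore $h$ is
WPD in $G'$. For the same reason $g\gen hx$ is not at finite Hausdorff
distance from $\gen hx$, so $E_{G'}(h)=\gen h$.

The set $\A'=\{g\in G':d_{\Gamma'}(x,gx)\le1\}$ contains $\A\cup G'_x$, and
$\Gamma(G',\A')$ is equivariantly quasi-isometric to $\Gamma'$. Now use
parts 2.\ and 3.\ of Fact~\ref{f:suitable}.
\end{proof}

We next need the small cancellation condition $C_1(\eps,\mu,\lambda,c,\rho)$
of \cite{Ol,O1,Hull} on a symmetrized set of words $\W$. It becomes stronger
as $\eps,\rho$ increase and $\mu$ decreases. We use directly only the
following parts of its definition. Every $W\in\W$ has length $\|W\|\ge\rho$.
Every subword $U$ of $W$ represents an element of length at least
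$\lambda\|U\|-c$. Finally,
\begin{itemize}
\item[$(*)$] no $W\in\W$ has disjoint subwords $U_1,U_2$ with
$\|U_1\|\ge\mu\|W\|$ and $U_2=yU_1^{\pm1}z$ in $G$ for some $y,z$ of length
at most $\eps$.
\end{itemize}
Write $\gamma\colon G\to\bar G$ for the quotient by the normal closure
of $\W$.

\begin{fact}\label{f:hull}
Let $H$ be suitable for $\A$ and let $g_0\in G$. There are an alphabet
$\B\supseteq\A$ with $\Gamma(G,\B)$ hyperbolic, and constants
$0<\lambda\le1$ and $c\ge0$, with the following property. For all
$\eps,\mu,\rho>0$ there is a set $\W$ of words in $\B$ satisfying
$C_1(\eps,\mu,\lambda,c,\rho)$ such that
\begin{enumerate}
\item $\gamma$ is injective on $\A$, and $\gamma(g_0)\in\gamma(H)$;
\item $\gamma(H)$ is suitable for a generating set containing $\gamma(\A)$;
\item each element of $\bar G$ of finite order is the image of an element of
the same order.
\end{enumerate}
\end{fact}

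This is \cite[Theorem 7.1]{Hull}, together with the choice of relators in
its proof: they are the cyclic shifts of a word
$g_0\inv h_1^{m_1}h_2^{l_1}\cdots h_1^{m_n}h_2^{l_n}$ and of its inverse,
where $h_1,h_2\in H$ and the parameters are as large as we like. The next
statement is the Greendlinger lemma \cite[Lemma 6.6]{Ol},
\cite[Lemma 4.4]{O1}, read in the Cayley graph.

\begin{fact}\label{f:green}
Let $\Gamma(G,\B)$ be hyperbolic. Given $\lambda,c$ and a sufficiently small
$\mu>0$, there are $\eps_0,\rho_0$ such that the following holds when $\W$
satisfies $C_1(\eps_0,\mu,\lambda,c,\rho_0)$. If $\tau$ is a geodesic whose
endpoints are distinct but have the same image in $\bar G$, then there are a
word $W=UV\in\W$ with $\|V\|\le23\mu\|W\|$ and a path labelled $U$ whose
endpoints are within $\eps_0$ of $\tau$.
\end{fact}

To control fixed points we must lift the conjugating elements themselves.
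The argument is a version of the usual one with annular diagrams; compare
\cite{Ol,O1,CIOS}.

\begin{lemma}[Lifting conjugators]\label{l:lift}
In Fact~\ref{f:hull} we can also arrange the following. If $h,h'\in\A$ and
$\bar g\inv\gamma(h)\bar g=\gamma(h')$, then $g\inv hg=h'$ for some
preimage $g$ of $\bar g$.
\end{lemma}

\begin{proof}
Fix a small $\mu$ with $23\mu\le\lambda/10$, and take $\eps_0,\rho_0$ from
Fact~\ref{f:green}. Below, $O(1)$ and ``close'' refer to bounds depending
only on $\lambda,c,\eps_0$ and the hyperbolicity constant of $\Gamma(G,\B)$.
We choose $\eps\ge\eps_0$ and $\rho\ge\rho_0$ large compared with these
bounds. Let $d$ be the $\B$-metric on $G$ and $\bar d$ the $\B$-distance
between images in $\bar G$.

Let $g$ be a shortest preimage of $\bar g$ and $\sigma$ a geodesic from $1$
to $g$. Then $\sigma$ and $h\sigma$ project to geodesics. Suppose that
$g\ne hgh'^{-1}$, and let $\tau$ be a geodesic between these two elements.
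By hyperbolicity there are a point $m\in\tau$ and a number $\ell$ such that
the point of $\tau$ at distance $s$ from $m$ is close to $\sigma(\ell+s)$ on
one side of $m$, and close to $h\sigma(\ell+s)$ on the other. (We extend
$\sigma$ constantly beyond its end.) Comparing $\bar d$-distances from $1$,
we get
\[
\bar d(q,q')\ge|s-s'|-O(1)
\]
for all $q,q'\in\tau$ at distances $s,s'$ from $m$.

Apply Fact~\ref{f:green} to $\tau$. Put $L=\|W\|$, and let $q,q'\in\tau$ be
close to the ends of the path labelled $U$. Then
\[
\bar d(q,q')\le\tfrac1{10}\lambda L+O(1),\qquad
d(q,q')\ge\tfrac9{10}\lambda L-O(1).
\]
Since $L\ge\rho$ is large, $m$ lies between $q$ and $q'$, and
$s,s'\ge\lambda L/3$.

The path labelled $U$ is a quasi-geodesic, so it stays close to $\tau$. It
therefore passes, in order, close to the four points of $\tau$ at distances
$\lambda L/3$ and $\lambda L/6$ from $m$. Let $U_1$ be the subword read
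between the first two and $U_2$ the subword read between the last two. They
are disjoint, and $\|U_1\|\ge\lambda L/6-O(1)>\mu L$. One of $h^{\pm1}$
carries the ends of the first subpath close to the ends of the second, in
reverse order. Thus $U_2=yU_1\inv z$ with $y,z$ of length $O(1)$, contrary
to $(*)$.
\end{proof}

Now let $(G_0,X_0)$ and $Q$ be as in the second part of
Theorem~\ref{t:main}. Form the free product of $(G_0,X_0)$ with $Q$ acting
on the empty set, and let $(P,Y)$ be its countable sharply $3$-transitive
extension from Section~\ref{s:construction}. Fix a triple $A\subset Y$ and a
point $x\in Y$.

\begin{definition}\label{d:stage}
A \emph{stage} is a countable, transitive, tame, strict extension $(G,X)$ of
$(P,Y)$, together with a homomorphism $Q\to G$, such that
\begin{enumerate}
\item the image $H$ of $Q$ is suitable for a generating set
$\A\supseteq P\cup G_x$;
\item if $g$ has finite order and is not conjugate into $P$, then
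$Z(g)=\emptyset$ and the order of $g$ occurs in $Q$.
\end{enumerate}
\end{definition}

The free product $P\ast Q$, with $Q$ acting on the empty set, is a stage.
Indeed, $Q$ is suitable in itself, so Fact~\ref{f:suitable} gives an
infinite cyclic $\gen h\he(Q,\A_0)$. As $Q\he(P\ast Q,P)$, we have
$\gen h\he(P\ast Q,P\cup\A_0)$ by \cite[Proposition 4.35]{DGO}. The
stabilizer of $x$ lies in $P$, so Fact~\ref{f:suitable}.3 gives the first
condition. The second is clear.

\begin{lemma}[Passing to a new stage]\label{l:step}
Let $(G,X)$ be a stage, $B\subset X$ a triple and $g\in G$. Each of the
following can be achieved by mapping $(G,X)$ equivariantly to another stage,
compatibly with $(P,Y)$ and $Q$:
\begin{enumerate}
\item $B$ lies in the orbit of $A$;
\item $g$ is conjugate into $P$;
\item $g$ lies in the image of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gluings of Lemma~\ref{l:glue} preserve all requirements on a stage,
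except possibly condition 1.\ of Definition~\ref{d:stage}. For the first
task, use Lemma~\ref{l:triple}; that condition then follows from
Lemma~\ref{l:graph}.

For the second task we may assume $g\ne1$. Some $g'\in P$ has the type of
$g$, because $P$ contains all four types of infinite order and a copy of $Q$
acting freely. Use Lemma~\ref{l:conj}. If $Z(g)\neq\emptyset$, then
Lemma~\ref{l:graph} applies again. If $Z(g)=\emptyset$, then $G'_x=G_x$, so
it suffices to make $H$ suitable in $G'$ for a set containing $\A$. By
Lemma~\ref{l:cyclic} we may assume $\gen g\subseteq\A$. The same group $G'$
arises by gluing the free orbits $\gen gx$ and $\gen{g'}x$, and we apply
Lemma~\ref{l:graph} to this auxiliary gluing.

For the third task, recall that the finite subgroups of $G$ are all
conjugate into one ball of the hyperbolic graph $\Gamma(G,\A)$; see
\cite[III.$\Gamma$.3.2--3.3]{BH}. Add this ball to $\A$. Take $\gamma$ as in
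Fact~\ref{f:hull} and Lemma~\ref{l:lift} with $g_0=g$, and let
$\bar X=\bar G/\gamma(G_x)$ be the corresponding quotient of $X$. Then $P$
embeds into $\bar G$, and condition 1.\ of Definition~\ref{d:stage} holds.
We claim that
\begin{equation}\label{e:fix}
\Fix(\gamma(h))\text{ is the image of }\Fix(h)
\text{ whenever $h$ is conjugate into }\A.
\end{equation}
We may assume $h\in\A$. If $\gamma(h)$ fixes $\bar k\bar x$, then
$\bar k\inv\gamma(h)\bar k=\gamma(h')$ for some $h'\in G_x\subseteq\A$. By
Lemma~\ref{l:lift}, $h$ fixes $kx$ for some preimage $k$ of $\bar k$. This
proves~\eqref{e:fix}.

Applied to $h\in G_x$, \eqref{e:fix} shows that only the identity of
$\bar G$ fixes three points. As $P$ is primitive on $Y$, the map
$Y\to\bar X$ is injective or constant. It is not constant, since by
\eqref{e:fix} an element of order $3$ in $P$ fixes no point of $\bar X$.
Applied to $h\in P$, \eqref{e:fix} now gives strictness. Condition 2.\ of
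Definition~\ref{d:stage} follows from Fact~\ref{f:hull}.3 and
\eqref{e:fix}. Together with strictness, it implies the remaining two
conditions for tameness.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{t:main}]
Starting from $P\ast Q$, build a sequence of stages using
Lemma~\ref{l:step}. All stages are countable, so we can arrange that each
task, for each element and each triple of each stage, is carried out on its
image at a later stage. We skip a triple if its image has fewer than three
points. Let $(G,X)$ be the direct limit.

Any finite set of equations in the limit already holds at some stage. Hence
$(G,X)$ is tame and strictly extends $(P,Y)$. A triple of $X$ lifts to a
triple of some stage which is never skipped, so it lies in the orbit of $A$.
Thus $G$ is sharply $3$-transitive. By construction $Q\to G$ is onto and
every element of $G$ is conjugate into $P$.

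In particular, a nontrivial normal subgroup of $G$ meets $P$ nontrivially.
It then contains the simple group $P$, and so equals $G$. Since
$\Z/2\times F_2\le P$, Lemma~\ref{l:split} shows that $G$ is non-split.
Statements 2.\ and 3.\ pass from $P$ to $G$ by strictness.
\end{proof}

\section{The linear examples}\label{s:linear}

Tent's amalgam has a factor $\Z/3\times F(U)$, and this keeps it out of
$GL_3(\mathbb C)$ \cite{AA}. We avoid that factor by starting from an action
in which the centralizer of an element of order $3$ is already transitive.

Let $C$ be a countably infinite abelian group with no involutions and with
exactly one subgroup $A$ of order $3$. Let $D=C\rtimes\gen t$ act on $C$ by
translations and by $t\colon y\mapsto-y$.

\begin{proposition}\label{p:dihedral}
The action of $D$ extends to a sharply $3$-transitive action of
\[
G=\bigl(D\ast_{\gen t}(\gen t\times F(S))\bigr)\ast F(R)
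\]
on the same set $C$, where $S$ and $R$ are countably infinite. This action
is non-split, and every element of order $3$ has centralizer isomorphic
to $C$.
\end{proposition}

\begin{proof}
No nontrivial element of $D$ fixes two points. The cosets of $A$ form one
$D$-orbit of triples, with stabilizer $S_3$. The other translates of triples
$\{-y,0,y\}$ have stabilizer of order $2$. We call the orbits of both kinds
\emph{symmetric}. All remaining triples have trivial stabilizer.

We approximate each $f\in R\cup S$ by finite partial injections of $C$. For
$f\in S$ these fix $0$ and commute with $t$. Such data define a graph $\G$
whose vertices are the $D$-orbits $[B]$ of triples. Each pair $(f,B)$ with
$B$ a triple in the domain of $f$ gives an edge from $[B]$ to $[fB]$. For
$f\in S$ we identify the edges $(f,B)$ and $(f,-B)$, and we call this edge
\emph{symmetric} if $B=-B$. The data are \emph{good} if $\G$ is a forest and
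any two symmetric vertices in the same component are joined by a path of
symmetric edges.

We start with each $f\in R$ nowhere defined and each $f\in S$ defined only
at $0$. The following two steps preserve goodness and add finitely many
edges.

\emph{Joining a component to that of $[A]$.} If the component has a
symmetric vertex $[\{-y,0,y\}]$, let an unused $f\in S$ map $A$ onto
$\{-y,0,y\}$. Otherwise let an unused $f\in R$ map $A$ onto any triple in
the component. This adds one edge, which is symmetric in the first case.

\emph{Defining $f$ at a new point $x$.} Let $V$ be the present range of $f$.
We put $fx=y$, and also $f(-x)=-y$ if $f\in S$, for some $y\notin V$ still
to be chosen. The new edges end at the orbits of the \emph{new triples}
\[
\{y,v,w\}\quad\text{and, if }f\in S,\quad\{y,-y,v\}\qquad(v,w\in V,\ v\ne w).
\]
Fix finitely many \emph{old triples} representing the ends of all existing
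edges and the initial vertices of the new ones.

A bijection between two of these triples is induced by $D$ exactly when it
preserves differences up to a common sign. Each such condition consists of
equations $ny=c$ with $|n|\le4$, and for $n\ne0$ an equation of this form
has at most three solutions. Choose $y$ to avoid all these finitely many
solutions. Then a bijection is induced by $D$ only if, with $y$ regarded as
an indeterminate, it is induced by a map $z\mapsto\pm z+e$ of
$C\oplus\Z y$.

The coefficients of $y$ in our three kinds of triples are $(1,0,0)$,
$(1,-1,0)$ and $(0,0,0)$. So such a map cannot relate triples of different
kinds. Between triples of the first kind it must be the identity, and
between triples of the second kind it must be $1$ or $t$. Hence the new
edges end at distinct vertices, which become leaves. Such a leaf is
symmetric only if its edge is. Thus the data remain good. The same argument
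defines $f\inv$ at a new point.

Alternating these steps, we make each $f$ a permutation of $C$ and $\G$ a
tree. Then $G$ acts on $C$, transitively on triples. It is $3$-transitive
because the stabilizer of $A$ induces $S_3$.

Suppose that $g\in G$ fixes $A$ pointwise. Write $g$ as a product of
elements of $D$ and as few letters $f^{\pm1}$ as possible. Applying this
word to $A$ gives a closed walk in $\G$ based at $[A]$. If some letter
occurs, the walk backtracks at a vertex $[B]\ne[A]$ of maximal distance from
$[A]$. So there is a subword $f^{-\epsilon}df^{\epsilon}$ in which
$f^\epsilon$ produces the triple $B$, and $dB=B$ if $f\in R$, while
$dB=\pm B$ if $f\in S$. If $[B]$ is not symmetric, the stabilizer of $B$ in
$D$ is trivial. If it is symmetric, then by goodness so is the edge just
used; thus $f\in S$ and this stabilizer is $\gen t$. In all cases $d=1$, or
$f\in S$ and $d=t$. The subword then equals $d$, contradicting minimality.
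Hence $g\in D$, and so $g=1$.

The involution $t$ fixes only $0$ and commutes with $F(S)$, so $G$ is
non-split by Lemma~\ref{l:split}. Every element of order $3$ permutes some
triple cyclically, so it is conjugate to a translation $a$ by a generator of
$A$. An element of $C_G(a)$ with one fixed point has three. So $C_G(a)$ acts
freely, and therefore equals its transitive subgroup $C$.
\end{proof}

The embedding is obtained by ping-pong with proximal matrices, as in
\cite{AA}. We have to play it over $\Q_p$, because our copy of $D$ is not
discrete over the reals.

\begin{lemma}[Embedding the amalgam]\label{l:embed}
If $C=\Z/3\times\Z$ and $p\equiv1\bmod3$ is prime, then the group $G$ of
Proposition~\ref{p:dihedral} embeds into $SL_3(\Z[1/p])$.
\end{lemma}

\begin{proof}
As $F_2$ contains a free group of infinite rank, it suffices to embed the
analogous amalgam with $|S|=|R|=2$.

Let $\omega$ be a primitive cube root of unity and write $p=\pi\bar\pi$ in
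$\Z[\omega]$. Identify $C$ with the multiplicative group generated by
$\omega$ and $\zeta=\pi/\bar\pi$. Let $D$ act on $\Q^3=\Q(\omega)\oplus\Q$
by
\[
c(z,q)=(cz,q),\qquad t(z,q)=(\bar z,-q).
\]
A basis of $\Z[\omega]\oplus\Z$ identifies $D$ with a subgroup of
$SL_3(\Z[1/p])$. Let $\Pi$ be the $(-1)$-eigenspace of $t$, with basis
$(\sqrt{-3},0),(0,1)$. For a matrix $d$, let $d_\Pi$ be its restriction to
$\Pi$ followed by the projection to $\Pi$ along the fixed line of $t$. Then
\[
c_\Pi=\diag\bigl(\tfrac12(c+c\inv),1\bigr),\qquad(tc)_\Pi=-c_\Pi
\qquad(c\in C).
\]

Embed $\Q(\omega)$ into $\Q_p$. Then $|\zeta|\neq1$, and the elements
$c\in C$ are simultaneously diagonalizable with eigenvalues $c,1,c\inv$. So
in the projective space of $M_3(\Q_p)$ the set $D$ is discrete and has four
accumulation points, all of rank one. At these points $d_\Pi$ is a nonzero
multiple of $\diag(1,0)$. Thus the closure $\bar D$ is compact and
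countable, and for $d\in\bar D$ the matrix $d_\Pi$ is never zero and is
scalar only if $d\in\gen t$.

For each $f\in R\cup S$ consider a basis $v_f^+,v_f^0,v_f^-$ of $\Q_p^3$,
with dual basis $\psi_f^+,\psi_f^0,\psi_f^-$. For $f\in S$ we require
$v_f^\pm\in\Pi\otimes\Q_p$ and $v_f^0=(1,0)$. Call
$(f^\epsilon,d,f'^{\epsilon'})$, with $d\in\bar D$, \emph{cancelling} if
$f'^{\epsilon'}=f^{-\epsilon}$ and either $d=1$, or $f\in S$ and $d=t$. We
claim that the bases can be chosen rational and such that, for some
$\kappa>0$,
\begin{equation}\label{e:position}
|\psi_f^\epsilon(dv_{f'}^{\epsilon'})|\ge\kappa\|d\|
\quad\text{unless $(f^\epsilon,d,f'^{\epsilon'})$ is cancelling.}
\end{equation}
Here $\|\cdot\|$ is the maximum norm.

In each non-cancelling case, $\psi_f^\epsilon(dv_{f'}^{\epsilon'})$ is a
nonzero rational function of the bases. For $f\ne f'$ this holds because
$d_\Pi\ne0$. For $f=f'$ the function is a matrix entry of $d$ (if $f\in R$)
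or of $d_\Pi$ (if $f\in S$) in a variable basis. A diagonal entry vanishes
identically only for the zero matrix, and an off-diagonal entry only for a
scalar matrix. By Baire's theorem, some choice of bases makes all these
countably many functions nonzero. For fixed letters the non-cancelling $d$
form a compact set. So \eqref{e:position} holds on a neighbourhood of this
choice, and that neighbourhood contains rational bases. This proves the
claim.

Put $\xi=p^{-N}$ and let $f$ act by
\[
1+(\xi-1)\,v_f^+\psi_f^++(\xi\inv-1)\,v_f^-\psi_f^- .
\]
This matrix has determinant $1$, and it commutes with $t$ if $f\in S$. Its
entries lie in $\Z[1/p]$ as soon as $p^N-1$ is divisible by the prime-to-$p$
parts of the denominators in $v_f^\pm\psi_f^\pm$. This holds for arbitrarily
large $N$.

Let $M$ bound the norms of all basis vectors and dual vectors. Fix $\eta>0$
smaller than $\kappa/M$ and than the norm of every basis vector. Suppose
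that $(f^\epsilon,d,f'^{\epsilon'})$ is not cancelling, $d\in D$, and
$\|w-v_{f'}^{\epsilon'}\|\le\eta$. By \eqref{e:position} and the ultrametric
inequality, $|\psi_f^\epsilon(dw)|\ge\kappa\|d\|$. Also
$\|\xi\inv f^\epsilon-v_f^\epsilon\psi_f^\epsilon\|\le M^2/|\xi|$, and
$\|d\|\ge1$. Hence, with $u=\xi\psi_f^\epsilon(dw)$,
\[
f^\epsilon dw=uw',\qquad|u|\ge\kappa|\xi|,\qquad
\|w'-v_f^\epsilon\|\le\frac{M^3}{\kappa|\xi|}.
\]
Take $N$ so large that $\kappa|\xi|>1$ and the last bound is at most $\eta$.

If the representation is not faithful, choose a nontrivial element of its
kernel with as few letters as possible. It does not lie in $D$, and after
conjugation it has the form
$g=f_1^{\epsilon_1}d_1\cdots f_k^{\epsilon_k}d_k$. By minimality no
$(f_i^{\epsilon_i},d_i,f_{i+1}^{\epsilon_{i+1}})$ is cancelling, with
indices read modulo $k$. Applying the last estimate $k$ times to
$v=v_{f_1}^{\epsilon_1}$ gives $\|gv\|>\|v\|$, a contradiction.
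\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Proposition~\ref{p:dihedral} and Lemma~\ref{l:embed} show that 1.\
implies~2., and clearly 2.\ implies~3.

Let $G\le GL_3(\Lambda)$ be infinite and sharply $3$-transitive. Let
$\gen{a,t}\cong S_3$ be the stabilizer of a triple $\{x,ax,a^2x\}$, where
$tx=x$. As observed in \cite{AA}, $C_G(a)$ is transitive on the points moved
by $a$, so it is infinite. The centralizer of $\gen{a,t}$ permutes the at
most two fixed points of $t$, and only its identity fixes $x$. So it is
finite.

The eigenvalues of $a$ are $1,\omega,\omega^2$. Its centralizer in $M_3(\Q)$
is therefore $\Q\times\Q(\omega)$, on which $t$ acts by complex conjugation.
The endomorphism $c\mapsto c\,tc\inv t$ of the abelian group $C_G(a)$ has
finite kernel. So its image consists of infinitely many elements $(1,z)$
with $z\bar z=1$. Each such $z$ is an eigenvalue of a matrix in
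$GL_3(\Lambda)$. Hence it has valuation $0$ at every prime of $\Z[\omega]$
above a rational prime that is not invertible in $\Lambda$. Since
$z\bar z=1$, it also has valuation $0$ at every prime fixed by conjugation,
that is, at every prime above a rational prime $p\not\equiv1\bmod 3$. If 1.\
failed, each $z$ would be one of the six units of $\Z[\omega]$. So 3.\
implies~1.
\end{proof}

\begin{thebibliography}{CIOS}

\bibitem[AA]{AA} M.~Amelio, S.~Andr\'e, Non-split sharply $2$- and
$3$-transitive groups in $SL_n(\Z)$, arXiv:2604.07001.

\bibitem[AG]{AG} S.~Andr\'e, V.~Guirardel, Finitely generated simple sharply
$2$-transitive groups, Compos. Math. 160 (2024), 1941--1957.

\bibitem[AT]{AT} S.~Andr\'e, K.~Tent, Simple sharply $2$-transitive groups,
Trans. Amer. Math. Soc. 376 (2023), 3965--3993.

\bibitem[AMS]{AMS} Y.~Antol\'in, A.~Minasyan, A.~Sisto, Commensurating
endomorphisms of acylindrically hyperbolic groups and applications, Groups
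Geom. Dyn. 10 (2016), 1149--1210.

\bibitem[BH]{BH} M.~Bridson, A.~Haefliger, Metric spaces of non-positive
curvature, Springer, 1999.

\bibitem[CIOS]{CIOS} I.~Chifan, A.~Ioana, D.~Osin, B.~Sun, Small
cancellation and outer automorphisms of Kazhdan groups acting on hyperbolic
spaces, Algebr. Geom. Topol. 25 (2025), 5463--5501.

\bibitem[DGO]{DGO} F.~Dahmani, V.~Guirardel, D.~Osin, Hyperbolically
embedded subgroups and rotating families in groups acting on hyperbolic
spaces, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem[H]{Hull} M.~Hull, Small cancellation in acylindrically hyperbolic
groups, Groups Geom. Dyn. 10 (2016), 1077--1119.

\bibitem[NS]{NS} J.~de la Nuez Gonz\'alez, R.~Sullivan, Two generalisations
of sharp $k$-transitivity, arXiv:2502.11166.

\bibitem[Ol]{Ol} A.~Yu.~Olshanskii, On residualing homomorphisms and
$G$-subgroups of hyperbolic groups, Internat. J. Algebra Comput. 3 (1993),
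365--409.

\bibitem[O1]{O1} D.~Osin, Small cancellations over relatively hyperbolic
groups and embedding theorems, Ann. of Math. 172 (2010), 1--39.

\bibitem[O2]{O2} D.~Osin, Acylindrically hyperbolic groups, Trans. Amer.
Math. Soc. 368 (2016), 851--888.

\bibitem[RST]{RST} E.~Rips, Y.~Segev, K.~Tent, A sharply $2$-transitive
group without a non-trivial abelian normal subgroup, J. Eur. Math. Soc. 19
(2017), 2895--2910.

\bibitem[T]{T} K.~Tent, Sharply $3$-transitive groups, Adv. Math. 286
(2016), 722--728.

\bibitem[TZ]{TZ} K.~Tent, M.~Ziegler, Sharply $2$-transitive groups, Adv.
Geom. 16 (2016), 131--134.

\bibitem[Z]{Z} H.~Zassenhaus, Kennzeichnung endlicher linearer Gruppen als
Permutationsgruppen, Abh. Math. Sem. Univ. Hamburg 11 (1935), 17--40.

\end{thebibliography}

\end{document}
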